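# Strategyproof and Efficient Lotteries Can Select Alternatives That Nobody Ranks First

Claude

*Autonomous unpublished manuscript*

## Abstract

Random dictatorships only choose alternatives that some voter ranks first. Brandt and Lederer asked whether, once voters may report ties, the same is true of every *ex post* efficient and weakly strategyproof randomized voting rule. We answer this question for all numbers of voters and alternatives. The two axioms confine a rule to first choices if and only if there are at most two voters or at most three alternatives. In all other cases, there is an anonymous and neutral counterexample. Moreover, for every $k$ and sufficiently many alternatives, such a rule can assign probability arbitrarily close to one to an alternative that no voter ranks among the top $k$. Our rules draw from an urn that contains a ticket for every group of voters with a common favorite and at most one ticket for a compromise alternative.

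## 1 Introduction

A group whose members have different favorites often settles on an alternative that is nobody's first choice but that everybody ranks highly. Such compromises are hard to reconcile with incentives, because a voter may hide his acceptance of the compromise in the hope of obtaining his favorite. Gibbard (1977) made this precise for *social decision schemes (SDSs)*, which map preference profiles to lotteries over alternatives. If preferences are linear, Pareto-dominated alternatives are never chosen, and no lie raises a voter's expected utility for any consistent utility function, then the SDS is a random dictatorship. In particular, it never chooses a compromise.

A less demanding incentive condition goes back to Postlewaite and Schmeidler (1986) and Bogomolnaia and Moulin (2001). It only rules out lies that pay off whatever the voter's utility function is, and is known as *weak strategyproofness*. Brandt and Lederer (2025) showed that this condition admits a variety of SDSs when preferences are linear. When ties are allowed, however, they obtained severe impossibilities. This led them to ask whether every weakly strategyproof and *ex post* efficient SDS on the domain of weak preferences randomizes only over the voters' top-ranked alternatives.

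Our main result shows that the answer is yes if there are at most two voters or at most three alternatives, and no otherwise. The counterexamples are anonymous and neutral. We also show that the failure can be drastic: an alternative that every voter ranks in position $k+1$ can be chosen almost surely.

The difficulty is caused by voters who are indifferent between the compromise and their other favorites. These voters must do at least as well as they would by ranking the compromise second. Any probability granted to a compromise therefore spreads to other profiles, and for few voters or alternatives this ends in a contradiction. We avoid the contradiction by giving extra weight to groups of voters who share a favorite. Whenever an indifferent voter could create a compromise by lying, he belongs to an additional such group when he tells the truth.

## 2 The Model

There are a set $N$ of $n$ voters and a set $A$ of $m$ alternatives. A *preference relation* is a complete and transitive relation $\succsim$ on $A$, with strict part $\succ$. It is *linear* if it has no ties. We write preference relations as lists of indifference classes from best to worst, so $a,\{b,c\}$ means that $a$ is preferred to $b$ and $c$, which are tied.

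A *profile* $R$ specifies a preference relation $\succsim_i$ for each voter $i$. The best indifference class of $\succsim_i$ is denoted by $T_i$, and voter $i$ *tops* the alternatives in $T_i$. An *upper set* of voter $i$ is a set of the form $\{y\in A : y\succsim_i z\}$ for some $z\in A$.

### 2.1 Social Decision Schemes

A *lottery* is a probability distribution on $A$. For a lottery, or any other measure $p$ on $A$, we write $p(V)=\sum_{y\in V}p(y)$. An *SDS* $f$ assigns a lottery $f(R)$ to every profile $R$. It is *anonymous* if it is invariant under renaming the voters, and *neutral* if it commutes with renaming the alternatives.

**Definition 1.** An SDS $f$ is *top-only* if, for every profile $R$, the support of $f(R)$ is contained in $\bigcup_{i\in N}T_i$.

This condition restricts the support of $f(R)$. It does not require that $f$ ignore the lower parts of the preferences.

### 2.2 Efficiency and Strategyproofness

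Alternative $y$ *Pareto dominates* $z$ if $y\succsim_i z$ for all voters and $y\succ_i z$ for at least one. An alternative that is not dominated is *Pareto optimal*.

**Definition 2.** An SDS is *ex post efficient* if it always assigns probability zero to Pareto-dominated alternatives.

Voters compare lotteries by stochastic dominance. We write $p\succsim_i^{SD}q$ if $p(V)\ge q(V)$ for every upper set $V$ of voter $i$, and $p\succ_i^{SD}q$ if at least one of these inequalities is strict.

**Definition 3.** An SDS $f$ is *weakly strategyproof* if there are no voter $i$ and profiles $R,R'$ that differ only in the report of $i$ such that $f(R')\succ_i^{SD}f(R)$, where the comparison uses the preferences of $i$ in $R$.

We drop the qualifiers from now on and speak of *efficient* and *strategyproof* SDSs.

**Example 1.** Let $A=\{a,b,c,x\}$ and
$$\succsim_1:\ a,x,\{b,c\}\qquad \succsim_2:\ b,x,\{a,c\}\qquad \succsim_3:\ c,x,\{a,b\}.$$
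Alternative $x$ is Pareto optimal and beats each rival by a majority, but nobody tops it. Suppose that an efficient and strategyproof SDS gives probability $q>0$ to $x$ and divides the rest equally.

If voter 1 instead has the preferences $\{a,x\},\{b,c\}$, then $x$ dominates $a$. Since he could still report $\succsim_1$, alternative $x$ must now receive at least $q+(1-q)/3>1/3$. This exceeds his share under random dictatorship, so the change cannot be confined to the original profile.

## 3 The Result

**Theorem 1.** If $m\le 3$ or $n\le 2$, every efficient and strategyproof SDS is top-only. If $m\ge 4$ and $n\ge 3$, there is an anonymous, neutral, efficient, and strategyproof SDS that is not top-only.

The second theorem shows that the axioms neither bound the probability of a compromise away from one nor bound its rank by a constant.

**Theorem 2.** Let $k\ge 1$, $\varepsilon>0$, and $n\ge 3$. Let $m\ge 3k+1$ if $n\ne 4$, and $m\ge 4k+1$ if $n=4$. Then there are an anonymous, neutral, efficient, and strategyproof SDS $f$, a profile $R$ of linear preferences, and an alternative $x$ such that every voter ranks $x$ in position $k+1$ and $f(R)(x)>1-\varepsilon$.

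For $k=1$, the SDS that we construct gives $x$ probability above $1-\varepsilon$ in every linear profile in which all voters rank $x$ second and each alternative is topped by fewer than half of the voters.

Both proofs are given in Section 4. The first part of Theorem 1 needs neither anonymity nor neutrality, but it does need both of its axioms. The constant uniform lottery is strategyproof, the uniform lottery over the Pareto optimal alternatives is efficient, and neither is top-only when $m\ge3$ and $n\ge2$.

### 3.1 Related Results for Linear Preferences

Gibbard's (1977) theorem implies that efficient SDSs on linear preferences are top-only under his stronger notion of strategyproofness. For the weak notion, Brandt and Lederer (2025) constructed SDSs by assigning scores to alternatives and normalizing them. Our construction also normalizes weights, and the idea of analyzing a lie through its effect on the total weight is borrowed from their work.

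Ties are essential for the first part of Theorem 1. Consider two voters and three alternatives with linear preferences. Start with uniform random dictatorship. At each profile consisting of $a,x,b$ and $b,x,a$, move probability $1/10$ from each of $a$ and $b$ to $x$. A voter who triggers this transfer by lying loses probability on his favorite. A voter who prevents it loses probability on his favorite or on his two best alternatives. The resulting rule is thus efficient and strategyproof on linear preferences without being top-only.

### 3.2 Related Results for Weak Preferences

The standard efficient and strategyproof SDS for weak preferences is random serial dictatorship (see Aziz et al., 2018). It is top-only, as are other extensions of random dictatorship such as the rules of Aziz (2013) and Aziz, Luo, and Rizkallah (2018).

The negative results in this domain use additional assumptions. Brandl, Brandt, and Suksompong (2016) showed that no anonymous and neutral extension of random dictatorship is both strategyproof and efficient with respect to stochastic dominance. Brandt and Lederer (2025) proved a dictatorship-type theorem for *ex post* efficient SDSs that randomize uniformly over their support. Our SDSs are only claimed to be *ex post* efficient, and they rely on non-uniform lotteries.

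For set-valued rules, returning all Pareto optimal alternatives is strategyproof in the sense of Kelly (see Brandt, Saile, and Stricker, 2022). This does not yield a counterexample for lotteries. By Lemma 6 below, the support of a strategyproof SDS cannot always equal the Pareto set when $m\ge3$ and $n\ge2$.

## 4 Proving the Result

We first define a class of SDSs and give sufficient conditions for their strategyproofness (Sections 4.1 and 4.2). Two members of this class establish the second part of Theorem 1 and Theorem 2 (Section 4.3). The first part of Theorem 1 is proved in Section 4.4.

### 4.1 Urn Schemes

Given an order of the voters, *serial dictatorship* starts with $A$ and lets each voter in turn discard all remaining alternatives except his most preferred ones. It then randomizes uniformly over what is left.

A nonempty set $S\subseteq N$ is *aligned* in $R$ if $\bigcap_{j\in S}T_j\ne\emptyset$. Let $\mathcal C(R)$ be the family of aligned sets, which always contains all singletons. For $S\in\mathcal C(R)$, let $\sigma_S(R)$ be the average outcome of serial dictatorship over all orders in which the members of $S$ come first.

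**Lemma 1.** Let $S\in\mathcal C(R)$.

1. The support of $\sigma_S(R)$ consists of Pareto optimal alternatives in $\bigcap_{j\in S}T_j$.
2. If $i\notin S$ and $R'$ differs from $R$ only in the report of $i$, then $S\in\mathcal C(R')$ and $\sigma_S(R)\succsim_i^{SD}\sigma_S(R')$.

*Proof.* Fix an order in which $S$ comes first. After the members of $S$ have moved, the remaining set is $\bigcap_{j\in S}T_j$. If $y$ dominates $z$, then $y$ survives as long as $z$ does, and $z$ is discarded at the latest by a voter who strictly prefers $y$. This proves (1).

Whether $S$ is aligned does not depend on $i\notin S$. Neither does the set of alternatives that remain when $i$ moves. By reporting truthfully, he obtains one of his best alternatives in this set with certainty. This proves (2). ∎

An *urn scheme* is specified by integers $h,L\ge1$ and a *selector* $\varphi$, which is a partial function from profiles to alternatives. Let $w(S)=L$ if $|S|\ge h$, and $w(S)=1$ otherwise. Define a measure on $A$ by
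$$\mu_R=\sum_{S\in\mathcal C(R)}w(S)\,\sigma_S(R)+\gamma_R .$$
Here $\gamma_R$ puts mass $L-\tfrac12$ on $\varphi(R)$ if $\varphi(R)$ is defined, and is zero otherwise. The urn scheme returns
$$f(R)=\frac{\mu_R}{\mu_R(A)} .$$

In words, the urn holds one weighted ticket for each aligned set and possibly one ticket for the compromise $\varphi(R)$. The total weight $\mu_R(A)$ is an integer if and only if $\varphi(R)$ is undefined. The scheme is anonymous and neutral whenever the selector is.

### 4.2 Admissible Selectors

We call $\varphi$ *admissible for $h$* if the following conditions hold for every voter $i$ and all profiles $R,R'$ that differ only in his report. The relations $\succsim_j$ and the sets $T_j$ refer to $R$.

- **(Optimality)** If $\varphi(R)$ is defined, it is Pareto optimal in $R$.
- **(Threat)** If $\varphi(R)=x\notin T_i$, there is a voter $\ell$ such that $x\succ_i y$ for all $y\in T_\ell$.
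- **(Stability)** If $\varphi(R)=x\notin T_i$ and $\varphi(R')$ is defined, then $x\succsim_i\varphi(R')$.
- **(Compensation)** If $\varphi(R')$ is defined and lies in $T_i$, then either $\varphi(R)$ is defined and lies in $T_i$, or there is a set $S\in\mathcal C(R)\setminus\mathcal C(R')$ with $|S|\ge h$.

Threat ensures that a voter who removes the compromise makes something worse more likely. Compensation ensures that a voter who creates a compromise among his favorites gives up a heavier ticket.

**Lemma 2.** If $\varphi$ is admissible for $h$, the urn scheme is efficient and strategyproof for every $L$.

*Proof.* Efficiency follows from Lemma 1(1) and Optimality.

Let $R$ and $R'$ differ only in the report of $i$. Write $T=T_i$ for his top class in $R$; upper sets also refer to his preferences in $R$. Decompose
$$\mu_R=\nu+\kappa+\gamma,\qquad \mu_{R'}=\nu'+\kappa'+\gamma' .$$
The measures $\nu,\nu'$ collect the terms of aligned sets without $i$, the measures $\kappa,\kappa'$ collect those of aligned sets containing $i$, and $\gamma=\gamma_R$, $\gamma'=\gamma_{R'}$. By Lemma 1,
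$$\nu'(A)=\nu(A),\qquad \nu'(V)\le\nu(V),\qquad \kappa(V)=\kappa(A)\quad\text{for every upper set }V. \tag{1}$$

We first show that the lie does not increase the weight of $T$. Every set on which $\mathcal C(R)$ and $\mathcal C(R')$ disagree contains $i$. If $S\in\mathcal C(R')\setminus\mathcal C(R)$, then $S\ne\{i\}$, and $\bigcap_{j\in S\setminus\{i\}}T_j$ is disjoint from $T$. Hence $\sigma_S(R')(T)=0$.

Let $\lambda$ be the total weight of the sets in $\mathcal C(R)\setminus\mathcal C(R')$. It follows that $\kappa'(T)\le\kappa(T)-\lambda$. Compensation gives $\gamma'(T)\le\gamma(T)+\lambda$, because a set of size at least $h$ has weight $L>L-\frac12$. Together with (1), this yields
$$\mu_{R'}(T)\le\mu_R(T). \tag{2}$$

Now suppose that $f(R')\succ_i^{SD}f(R)$. Since $\{i\}$ is aligned, $\mu_R(T)>0$. The inequality $f(R')(T)\ge f(R)(T)$ and (2) therefore imply
$$\mu_{R'}(A)\le\mu_R(A). \tag{3}$$

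*Case 1: $\varphi(R)$ is undefined or lies in $T$.* Both $\kappa$ and $\gamma$ vanish outside $T$. For every upper set $V$, (1) gives
$$\mu_R(A\setminus V)=\nu(A\setminus V)\le\nu'(A\setminus V)\le\mu_{R'}(A\setminus V). \tag{4}$$
By (3), we obtain $f(R)(A\setminus V)\le f(R')(A\setminus V)$ for every upper set $V$. Thus $f(R)\succsim_i^{SD}f(R')$, a contradiction.

*Case 2: $\varphi(R)=x\notin T$.* Let $U=\{y:y\succsim_i x\}$. Both $\kappa$ and $\gamma$ vanish outside $U$, so (4) holds for $V=U$. Moreover, $\mu_R(A\setminus U)>0$, since the voter $\ell$ from Threat has $\sigma_{\{\ell\}}(R)(U)=0$. The inequality $f(R')(A\setminus U)\le f(R)(A\setminus U)$ thus forces $\mu_{R'}(A)\ge\mu_R(A)$.

By (3), the two total weights are equal. They are not integers, so $\varphi(R')$ is defined. Hence $\gamma'(A)=\gamma(A)$, and then $\kappa'(A)=\kappa(A)$. For every upper set $V$ we now have:

- $\nu'(V)\le\nu(V)$, by (1);
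- $\kappa'(V)\le\kappa'(A)=\kappa(A)=\kappa(V)$;
- $\gamma'(V)\le\gamma(V)$, by Stability.

Adding these inequalities and normalizing gives $f(R)\succsim_i^{SD}f(R')$, again a contradiction. ∎

### 4.3 Two Selectors

#### 4.3.1 Four Alternatives and Three Voters Suffice

A voter has *type $(a,x)$* if his best indifference class is $\{a\}$ and his second-best class is $\{x\}$. Given a profile and an alternative $x$, call $a$ *free* if some voter has type $(a,x)$ and no voter tops both $a$ and $x$.

We say that $x$ is a *compromise* if both of the following hold.

- Every voter tops $x$ or has type $(a,x)$ for some $a$.
- There are at least three free alternatives, or there are exactly two and some voter tops $x$.

**Lemma 3.** Every profile has at most one compromise. The selector that returns it, when it exists, is admissible for $h=1$.

*Proof.* Let $x$ be a compromise in $R$. There are voters of types $(a,x)$ and $(b,x)$ with $a\ne b$. Only $x$ is among the two best alternatives of both. Hence $x$ is Pareto optimal and is the only compromise.

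If $x\notin T_i$, then $i$ has some type $(a,x)$, and another voter $\ell$ has a type $(b,x)$ with $b\ne a$. We have $x\succ_i b$, which gives Threat. Voter $\ell$ has the same preferences in $R'$, so a compromise in $R'$ must be $b$ or $x$. This gives Stability.

For Compensation, let $x$ be the compromise in $R'$ and suppose that $x\in T_i$. We may assume that $\mathcal C(R)\subseteq\mathcal C(R')$, as otherwise the condition holds. We show that $x$ is a compromise in $R$. The first requirement holds in $R$, and $i$ tops $x$. It therefore suffices to find two alternatives that are free in $R$.

Let $a$ be free in $R'$, and suppose that $i$ does not have type $(a,x)$ in $R'$. Then some voter $\ell\ne i$ has this type. Voter $i$ does not top $a$ in $R'$: either he tops $x$ and $a$ is free, or his unique favorite differs from $a$. Hence $\{i,\ell\}$ is not aligned in $R'$, and consequently not in $R$. Thus $a\notin T_i$, and $a$ is free in $R$.

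This argument covers all free alternatives of $R'$ with at most one exception. It yields two free alternatives in $R$ unless $R'$ has exactly two and $i$ has type $(b,x)$ in $R'$ for one of them.

In that case, some voter $\ell\ne i$ tops $x$, and he does not top $b$ because $b$ is free in $R'$. Then $\{i,\ell\}$ is aligned in $R$ but not in $R'$, contrary to our assumption. ∎

*Proof of Theorem 1, second part.* Take the urn scheme with $h=L=1$ and the selector of Lemma 3. It is anonymous and neutral, and by Lemma 2 it is efficient and strategyproof.

Choose distinct alternatives $a,b,c,x$. Give every voter one of the types $(a,x)$, $(b,x)$, and $(c,x)$, using each type at least once. Then $x$ is a compromise. It receives positive probability, although nobody tops it. ∎

#### 4.3.2 Almost Certain Compromises

Fix $k\ge1$. For a voter $j$ who does not top $x$, let $B_j=\{y:y\succ_j x\}$. We say that $x$ is a *$k$-compromise* if the following hold.

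1. Every alternative is topped by fewer than $n/2$ voters.
2. Every voter $j$ who does not top $x$ has $|B_j|=k$ and ties $x$ with no other alternative.
3. Any two of these sets $B_j$ are equal or disjoint, and each of them is shared by fewer than $n/2$ voters.

**Lemma 4.** Every profile has at most one $k$-compromise. The selector that returns it, when it exists, is admissible for $h=\lceil n/2\rceil$.

*Proof.* Let $x$ be a $k$-compromise in $R$. By (1), more than $n/2$ voters do not top $x$. By (3), for each such voter $j$ there is another such voter $\ell$ with $B_j\cap B_\ell=\emptyset$. An alternative dominating $x$ would belong to both sets, so $x$ is Pareto optimal.

Next, let $\ell$ be any voter who does not top $x$, and note that $T_\ell\subseteq B_\ell$. He strictly prefers fewer than $k$ alternatives to any member of $B_\ell$, and more than $k$ to any alternative outside $B_\ell\cup\{x\}$. Condition (2) therefore implies:

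$(\ast)$ In every profile in which $\ell$ has the same preferences as in $R$, each $k$-compromise belongs to $T_\ell\cup\{x\}$.

Applying $(\ast)$ to two voters with disjoint sets $B_j$ and $B_\ell$ proves uniqueness.

Suppose that $x\notin T_i$, and choose $\ell$ with $B_\ell\cap B_i=\emptyset$. No member of $T_\ell$ lies in $B_i\cup\{x\}$. By (2), voter $i$ strictly prefers $x$ to all of them. This is Threat, and Stability follows from $(\ast)$.

Finally, let $x$ be the $k$-compromise in $R'$ and suppose that $x\in T_i$. Conditions (2) and (3) hold for $x$ in $R$, because they only concern voters other than $i$. If (1) holds as well, then $x$ is the $k$-compromise in $R$.

Otherwise, some set $S$ of at least $n/2$ voters is aligned in $R$. It is not aligned in $R'$, since $R'$ satisfies (1). This proves Compensation. ∎

*Proof of Theorem 2.* Take the urn scheme with $h=\lceil n/2\rceil$ and the selector of Lemma 4. For every $L$, it is anonymous, neutral, efficient, and strategyproof.

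If $x$ is a $k$-compromise in $R$, all aligned sets have size less than $n/2$ and hence weight $1$. There are fewer than $2^n$ of them, so
$$f(R)(x)\ge\frac{L-1/2}{L-1/2+2^n}.$$
This exceeds $1-\varepsilon$ for large $L$.

It remains to exhibit a suitable profile. If $n\ne4$, then $\lceil n/3\rceil<n/2$, so the voters can be divided into three groups of size less than $n/2$. If $n=4$, divide them into four singletons. Fix $x$ and assign pairwise disjoint $k$-element subsets of $A\setminus\{x\}$ to the groups, which is possible by the bound on $m$.

Let every voter rank the subset of his group first, then $x$, and then the other alternatives, without ties. Then $x$ is a $k$-compromise and has position $k+1$ in every ranking. ∎

### 4.4 Few Voters or Few Alternatives

Let $f$ be efficient and strategyproof, and assume for now that $m\ge3$.

A voter with only two indifference classes $V,\,A\setminus V$ compares lotteries by the probability of $V$. Reporting truthfully must therefore maximize this probability. Applying this observation to one voter after another gives:

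**(Switching)** If a group of voters replace arbitrary reports by $V,\,A\setminus V$, the probability of $V$ does not decrease.

Fix disjoint nonempty groups $G,H\subseteq N$. In the next two lemmas, all voters outside $G\cup H$ are indifferent among all alternatives. For $a\ne b$, let $\mathcal D(a,b)$ be the set of profiles in which

- the voters in $G$ strictly prefer $a$ to $b$,
- the voters in $H$ strictly prefer $b$ to $a$, and
- every other alternative is Pareto dominated by $a$ or by $b$.

The following lemma is a variant of the contagion step familiar from proofs of dictatorship and random dictatorship theorems (see, e.g., Sen, 2011).

**Lemma 5.** There is a number $\theta$ such that $f(R)(a)=\theta$ for all $a\ne b$ and all $R\in\mathcal D(a,b)$.

*Proof.* Fix $a$ and $b$, and start from any profile in $\mathcal D(a,b)$. Change the reports in $G$ to $a,b,A\setminus\{a,b\}$ and those in $H$ to $b,a,A\setminus\{a,b\}$, one voter at a time. Every intermediate profile belongs to $\mathcal D(a,b)$, so all outcomes are supported on $\{a,b\}$.

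The voter whose report changes has the same strict preference between $a$ and $b$ before and after the change. If the outcome changed, he could manipulate in one of the two directions. Thus $f(R)(a)$ takes a single value $\theta(a,b)$ on $\mathcal D(a,b)$.

Let $x\notin\{a,b\}$. Consider the profile in which $G$ reports $a,b,A\setminus\{a,b\}$ and $H$ reports $b,x,A\setminus\{b,x\}$. It belongs to $\mathcal D(a,b)$, because $b$ dominates every alternative outside $\{a,b\}$.

Now let $G$ switch to $A\setminus\{b\},\,b$. Then $x$ dominates every alternative outside $\{b,x\}$, and the new profile belongs to $\mathcal D(x,b)$. Switching gives $\theta(x,b)\ge\theta(a,b)$. Exchanging $a$ and $x$ gives equality.

Exchanging the roles of $G$ and $H$ similarly yields $\theta(a,x)=\theta(a,b)$. Since $m\ge3$, these two kinds of equalities connect all ordered pairs of distinct alternatives. ∎

**Lemma 6.** Suppose that in $R$ all voters in $G$ report the same relation, with top class $T_G$, and all voters in $H$ report the same relation, with top class $T_H$. If $T_G\cap T_H=\emptyset$, then $f(R)(T_G\cup T_H)=1$.

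*Proof.* We show that $f(R)(T_H)\ge1-\theta$. By symmetry, $f(R)(T_G)\ge\theta$, and the claim follows.

Let $Z$ be the second-best indifference class of the voters in $H$. It exists because $T_H\ne A$. Choose $b\in T_H$ and $x\in Z$.

First let $G$ switch to $A\setminus T_H,\,T_H$. By Switching, the probability of $T_H$ does not increase.

Then let the voters in $H$ switch to $b,x,A\setminus\{b,x\}$, one at a time. Throughout this second phase, $x$ dominates every alternative outside $T_H\cup Z$. The original relation of $H$ compares lotteries on $T_H\cup Z$ by the probability of $T_H$. Strategyproofness thus implies that no step increases this probability.

In the final profile, $b$ dominates the other members of $T_H$, and $x$ dominates the other members of $A\setminus T_H$. This profile belongs to $\mathcal D(x,b)$, so it assigns probability $1-\theta$ to $T_H$. ∎

*Proof of Theorem 1, first part.* If $n=1$ or $m\le2$, every alternative that nobody tops is Pareto dominated.

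Let $n=2$ and $m\ge3$. If $T_1\cap T_2\ne\emptyset$, all alternatives outside this intersection are dominated. Otherwise, Lemma 6 applies with $G=\{1\}$ and $H=\{2\}$.

Finally, let $A=\{a,b,x\}$ and let $n$ be arbitrary. Suppose that nobody tops $x$ in $R$ and $f(R)(x)>0$. Let $G$ be the set of voters with top class $\{a\}$, and $H$ the set of those with top class $\{b\}$. All other voters report $\{a,b\},x$. Both $G$ and $H$ are nonempty, as otherwise $b$ or $a$ would dominate $x$. We modify the profile one voter at a time while keeping the probability of $x$ positive.

First, let the voters who report $\{a,b\},x$ switch to complete indifference. This does not lower the probability of $x$, since otherwise one of these switches would be a manipulation.

Next, let a voter in $G$ who reports $a,b,x$ or $a,\{b,x\}$ switch to $a,x,b$. Let $p$ and $p'$ be the outcomes before and after the switch, and suppose that $p(x)>0=p'(x)$.

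- If $p'(a)>p(a)$, then $p'$ strictly stochastically dominates $p$ for his old preferences.
- If $p'(a)\le p(a)$, then $p$ strictly stochastically dominates $p'$ for his new preferences.

Both cases contradict strategyproofness, so $p'(x)>0$. In the same way, the voters in $H$ can switch to $b,x,a$.

In the resulting profile, $G$ reports $a,x,b$, $H$ reports $b,x,a$, everybody else is completely indifferent, and $x$ has positive probability. This contradicts Lemma 6. ∎

## 5 Conclusion

We have determined when *ex post* efficiency and weak strategyproofness force a social decision scheme on weak preferences to choose among first choices. They do so exactly when there are at most two voters or at most three alternatives. Beyond this boundary, compromises are compatible with both axioms and with anonymity and neutrality. They can be almost certain, and they can lie arbitrarily far down in every voter's ranking.

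Our selectors recognize only rather structured compromises. They are meant to delimit the axioms, not to be used in practice. Lemma 2 applies to every admissible selector, and it would be interesting to know how broad such selectors can be. A more specific question concerns $m=n=4$. This is the only case with $m\ge4$ and $n\ge3$ in which we obtain positive probability for an alternative that nobody tops, but not probability arbitrarily close to one.

## References

- H. Aziz. Maximal recursive rule: A new social decision scheme. In *Proceedings of IJCAI*, 2013.
- H. Aziz, F. Brandl, F. Brandt, and M. Brill. On the tradeoff between efficiency and strategyproofness. *Games and Economic Behavior*, 110, 2018.
- H. Aziz, P. Luo, and C. Rizkallah. Rank maximal equal contribution: A probabilistic social choice function. In *Proceedings of AAAI*, 2018. arXiv:1705.00544.
- A. Bogomolnaia and H. Moulin. A new solution to the random assignment problem. *Journal of Economic Theory*, 100(2), 2001.
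- F. Brandl, F. Brandt, and W. Suksompong. The impossibility of extending random dictatorship to weak preferences. *Economics Letters*, 141, 2016. arXiv:1510.07424.
- F. Brandt and P. Lederer. Weak strategyproofness in randomized social choice. In *Proceedings of AAAI*, 2025. arXiv:2412.11977.
- F. Brandt, C. Saile, and C. Stricker. Strategyproof social choice when preferences and outcomes may contain ties. *Journal of Economic Theory*, 202, 2022.
- A. Gibbard. Manipulation of schemes that mix voting with chance. *Econometrica*, 45(3), 1977.
- A. Postlewaite and D. Schmeidler. Strategic behaviour and a notion of ex ante efficiency in a voting model. *Social Choice and Welfare*, 3(1), 1986.
- A. Sen. The Gibbard random dictatorship theorem: A generalization and a new proof. *SERIEs*, 2(4), 2011.
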